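\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\rH}{\textup{H}}
\newcommand{\an}{\textup{an}}
\newcommand{\too}{\longrightarrow}
\newcommand{\hotimes}{\mathbin{\hat{\otimes}}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\pr}{pr}
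\DeclareMathOperator{\dv}{div}

\theoremstyle{plain}
\newtheorem{theoremintro}{Theorem}
\newtheorem*{corollaryintro}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{exampleintro}{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Affine varieties with the same Stein space at every place}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct families of smooth affine varieties over $\bbQ$ that have maximal variation and yet are analytically trivial over $\bbR$ and over every $\bbQ_p$. More precisely, the primes at which such a family is trivial can form any recursively enumerable set. So can the primes at which the algebraic sections of a vector bundle fail to be dense in the analytic ones. Thus the density theorem of Maculan and Poineau is false, and discarding finitely many primes does not restore it. It does hold for varieties defined over a trivially valued subfield, and these are Stein only if they are affine.
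\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

\subsection{Motivation}

By a variety we mean a separated scheme of finite type over a field, and by a \emph{$p$-adic field} any complete valued extension of $\bbQ_p$. A proper variety can be recovered from its analytic space. For an affine variety the analytic space is Stein, and one would like to know how much of the algebraic structure it retains. Over the complex numbers much is lost. Over a non-Archimedean field the exponential is no longer entire, and the work of Maculan and Poineau \cite{MP} suggests that the algebraic and the analytic theories should be very close.

For varieties over $\bbQ$ the question can be put in its most favourable form: one may discard finitely many bad primes, or use all the completions at once. We show that neither helps. Given a morphism $X \to \bbA^m_\bbQ$, let $X_c$ be its fiber at $c$. Say that it is \emph{analytically trivial} over a complete valued field $K$ if $X_K^\an$ and $X_{0,K}^\an \times \bbA^{m,\an}_K$ are isomorphic over $\bbA^{m,\an}_K$. Our main result is the following (see Section~\ref{sec:Families}):

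\begin{theoremintro} \label{Thm:FamilyIntro}
Let $\Sigma$ be a recursively enumerable set of primes and $m \ge 1$ an integer. There are an affine variety $X$ over $\bbQ$ and a smooth morphism $X \to \bbA^m_\bbQ$ with geometrically integral fibers such that:
\begin{enumerate}
\item for each $c \in \bbC^m$, the complex variety $X_c$ is isomorphic to $X_{c'}$ for only finitely many $c' \in \bbC^m$;
\item it is analytically trivial over a $p$-adic field if and only if $p \in \Sigma$;
\item it is analytically trivial over $\bbR$.
\end{enumerate}
\end{theoremintro}

When $\Sigma$ consists of all the primes, this is a failure of the local-global principle:

\begin{corollaryintro}
There are infinitely many smooth affine varieties over $\bbQ$, pairwise non-isomorphic over $\bbC$, whose Stein spaces are isomorphic at every place of~$\bbQ$.
\end{corollaryintro}

When $\Sigma$ is not recursive, it rules out any effective criterion:

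\begin{corollaryintro}
There is a family of smooth affine varieties over $\bbA^1_\bbQ$ for which no algorithm decides, given $p$, whether it is analytically trivial over $\bbQ_p$.
\end{corollaryintro}

\subsection{Complex background}

Serre's example \cite[Chapter VI, Example 3.2]{Hartshorne} is a surface which is biholomorphic to $\bbC^\times \times \bbC^\times$ and has only constant regular functions. There are also biholomorphic affine varieties that are not isomorphic. Jelonek \cite{Jelonek} obtains some from vector bundles on non-uniruled affine varieties. Closest to our construction is the example of Dubouloz and Finston \cite{DF}, who compare the threefolds
\[ s^2 v - t^2 u = 1 \qquad \textup{and} \qquad s^2 v - t^2 u = 1 + st. \]
Both are $\Ga$-torsors over the punctured plane, and they are biholomorphic because $1 + st$ agrees with the unit $\exp(st)$ modulo $s^2 t^2$. We borrow from them the shape of our equation and the proof of statement (3) in Theorem~\ref{Thm:FamilyIntro}. For statement (1) we descend isomorphisms to the base of the torsor, as in the cancellation theorem of Iitaka and Fujita \cite{IF}. None of this bears on statement (2): over a $p$-adic field an invertible entire function is constant, and the isomorphisms have to come from another source.

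\subsection{Main results}

It is asserted in \cite[Theorems 2 and 6.1]{MP} that, for a variety $U$ over a complete non-Archimedean field and a semi-reflexive coherent sheaf $G$ on it, for instance a vector bundle, $\Gamma(U, G)$ is dense in $\Gamma(U^\an, G)$.\footnote{We follow the numbering of the arXiv version of \cite{MP}. Throughout, a sheaf, its scalar extensions and their analytifications are denoted by the same letter.} Our isomorphisms come from the failure of this assertion (see Section~\ref{sec:Density}):

\begin{theoremintro} \label{Thm:DensityIntro}
Let $\Sigma$ be a recursively enumerable set of primes. There are a vector bundle $G$ on a smooth quasi-projective variety $U$ over $\bbQ$ and a smooth quasi-affine variety $W$ over $\bbQ$ such that, for every prime $p$ and every $p$-adic field $K$,
\begin{enumerate}
\item $\Gamma(U_K, G)$ is dense in $\Gamma(U_K^\an, G)$ if and only if $p \notin \Sigma$;
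\item if $p \in \Sigma$, then $\cO(W_K)$ is not dense in $\cO(W_K^\an)$.
\end{enumerate}
\end{theoremintro}

The error in \cite{MP} can be located precisely.

\begin{exampleintro}
Let $C$ be an elliptic curve over $\bbZ_p$ with zero section $o$, and let $C_n$ be its reduction modulo $p^n$. Let $e$ be a section congruent to $o$ modulo $p$ but not modulo $p^2$, and set $F = \cO_C(e - o)$. According to \cite[Lemma 3.5 (2)]{MP}, the map
\[ \Gamma(C_1, F) / \operatorname{Im} \Gamma(C_2, F) \too \Gamma(C_1, F(o)) / \operatorname{Im} \Gamma(C_2, F(o)) \]
should be injective. Its source is $\bbZ/p\bbZ$, because $F$ is trivial on $C_1$ and not on $C_2$. Its target is zero, because $\rH^1(C_1, F(o)) = 0$.
\end{exampleintro}

Theorem~\ref{Thm:DensityIntro} is an instance of a general fact: the density problem for vector bundles contains the one for linear partial differential equations (see Lemma~\ref{Lemma:Elimination} and Theorem~\ref{Thm:Realization}).

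\begin{theoremintro} \label{Thm:RealizationIntro}
Consider a finite system of homogeneous linear partial differential equations with coefficients in a polynomial ring over $\bbQ$. There is a vector bundle $G$ on a smooth quasi-projective variety $U$ over $\bbQ$ with the following property. For every prime $p$ and every $p$-adic field $K$, the subspace $\Gamma(U_K, G)$ is dense in $\Gamma(U_K^\an, G)$ if and only if the polynomial solutions of the system over $K$ are dense in its entire solutions.
\end{theoremintro}

One then needs a single system with transcendental entire solutions at all the primes of $\Sigma$. The equation $b(y) = 1 + q y \, b(qy)$ is solved by the partial theta function $\sum_n q^{n(n+1)/2} y^n$, which is entire when $|q| < 1$. A given nonzero $q \in \bbQ$ serves only finitely many primes. We therefore replace $q$ by the operator $z \, \partial / \partial z$, so that each prime may select its own eigenvalue.

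The last result shows that these phenomena are caused by the absolute value of the field of definition (see Theorem~\ref{Thm:Trivial}):

\begin{theoremintro} \label{Thm:TrivialIntro}
Let $K$ be a complete non-trivially valued non-Archimedean field, $k \subset K$ a subfield on which the absolute value is trivial, and $X$ a variety over $k$. Then $\Gamma(X_K, F)$ is dense in $\Gamma(X_K^\an, F)$ for every coherent sheaf $F$ on $X$. Moreover, $X_K^\an$ is Stein if and only if $X$ is affine.
\end{theoremintro}

Some comments are in order.

\begin{enumerate}
\item Let $K$ be as in Theorem~\ref{Thm:TrivialIntro} and of characteristic $0$. By Theorems~\ref{Thm:DensityIntro} and~\ref{Thm:TrivialIntro}, density holds over $K$ for all varieties and coherent sheaves defined over $\bbQ$ if and only if the residue characteristic of $K$ is $0$.

\item Take for $\Sigma$ the set of all primes. Our examples, together with any normal crossings compactification, have good reduction at almost all primes. Hence good reduction does not restore density either.

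\item The comparison of Stein and affine varieties in \cite[Theorem 1]{MP} is deduced from density, so its proof is incomplete. Theorem~\ref{Thm:TrivialIntro} settles that comparison, in every dimension, only for trivially valued fields of definition. We have not been able to decide whether a non-affine variety over $\bbQ$ can be Stein at every place.

\item The examples have large dimension, which we have not tried to reduce.
\end{enumerate}

\section{Linear systems with constraints} \label{sec:Systems}

\subsection{Statements}

We write $\bbN$ for the set of non-negative integers. A power series over a $p$-adic field is \emph{entire} if it converges on the whole affine space. Entire series in a given set of variables form a Fr\'echet space.

\begin{definition} \label{Def:System}
A \emph{constrained system} in the variables $x_1, \dots, x_r$ consists of subsets $I_0, \dots, I_\nu$ of $\{1, \dots, r\}$ and of a matrix $M$ with $l$ rows, $\nu + 1$ columns and entries in $\bbQ[x_1, \dots, x_r]$. A \emph{solution} is a vector $f = (f_0, \dots, f_\nu)$ such that $M f = 0$ and each $f_j$ depends only on the variables $x_i$ with $i \in I_j$.
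\end{definition}

For a field $K$ of characteristic $0$, let $\Sol(K)$ be the space of polynomial solutions with coefficients in $K$. When $K$ is $p$-adic, let $\Sol^\an(K)$ be the Fr\'echet space of entire solutions. Such systems occur in the study of Artin approximation with constraints, where it is known that they can express functional equations; see \cite{Becker} and the survey \cite{Rond}. We use this idea in the following form.

\begin{lemma} \label{Lemma:Elimination}
Consider finitely many unknown functions, each depending on a prescribed set of variables. Call \emph{expression} the result of applying to one of them finitely many partial derivatives and finitely many substitutions of a variable by another variable or by a rational number. Consider finitely many homogeneous linear relations between expressions, whose coefficients are polynomials over $\bbQ$.

Then there is a constrained system, with more variables and more unknowns, such that forgetting the new unknowns is a bijection on polynomial solutions and a homeomorphism on entire solutions.
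\end{lemma}

\begin{proposition} \label{Prop:System}
Let $\Sigma$ be a recursively enumerable set of primes. There is a constrained system with $I_0 = \emptyset$ such that:
\begin{enumerate}
\item $\Sol(K) = 0$ for every field $K$ of characteristic $0$;
\item if $K$ is $p$-adic and $p \in \Sigma$, then some $f \in \Sol^\an(K)$ has $f_0 = 1$;
\item if $K$ is $p$-adic and $p \notin \Sigma$, then $\Sol^\an(K) = 0$.
\end{enumerate}
\end{proposition}

\subsection{Proofs}

If a polynomial, or an entire series, vanishes on an affine hyperplane, then its quotient by an equation of the hyperplane is again a polynomial, or an entire series. This is seen by an affine change of coordinates, and will be used in both proofs.

\begin{proof}[Proof of Lemma~\ref{Lemma:Elimination}]
Let $f$ be an unknown whose set of variables is $J$, and let $z \in J$. Let $w$ be a rational number or a variable other than $z$. Set $J' = J$ in the first case and $J' = J \cup \{w\}$ in the second. Introduce an unknown $f'$ with variables $J' \smallsetminus \{z\}$, an unknown $g$ with variables $J'$, and the equation
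\[ f - f' = (z - w) g. \]
Given $f$, this equation has exactly one solution: $f'$ is obtained from $f$ by substituting $w$ for $z$, and $g$ is the divided difference. The solution is polynomial, or entire, when $f$ is, and it depends continuously on $f$. This takes care of substitutions.

If $w$ is a new variable, then substituting $z$ for $w$ in $g$ gives $\partial f / \partial z$. Thus a derivative is obtained by performing the construction twice. After finitely many steps every expression occurring in the relations is itself an unknown.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop:System}]
By the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{Matiyasevich}, every recursively enumerable subset of $\bbN$ is the first projection of the set of zeros in $\bbN^{d+1}$ of a polynomial with integer coefficients. In particular, there is $Q \in \bbZ[T_0, \dots, T_d]$ with the following properties:
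\begin{itemize}
\item every zero $k = (k_0, \dots, k_d) \in \bbN^{d+1}$ of $Q$ has $k_0 \ge 1$;
\item a prime belongs to $\Sigma$ if and only if it divides $k_0$ for some such zero.
\end{itemize}
For the set of all primes no logic is needed, as $Q = T_0 - T_1 - 1$ will do.

Take variables $z = (z_0, \dots, z_d)$, $x$, $y$, and set $\theta_i = z_i \, \partial / \partial z_i$. Consider an unknown constant $f_0$ and unknown functions $h(z)$, $b(z, x)$, $a(z, x, y)$, subject to\footnote{The translation of a Diophantine equation into the first relation is a classical device; see \cite{DenefLipshitz}.}
\begin{equation} \label{Eq:System}
\begin{aligned}
Q(\theta_0, \dots, \theta_d) \, h &= 0, \\
h(1, \dots, 1) &= f_0, \\
x a - y \, \theta_0 a &= h + x \, b(z, x) - b(z, y).
\end{aligned}
\end{equation}
By Lemma~\ref{Lemma:Elimination} it suffices to prove the three statements for \eqref{Eq:System}. Write $h = \sum h_k z^k$, $b = \sum b_k(x) z^k$ and $a = \sum a_k(x, y) z^k$, where $k$ runs through $\bbN^{d+1}$. The first relation says that $h_k = 0$ unless $Q(k) = 0$. The third one reads
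\begin{equation} \label{Eq:Coefficient}
(x - k_0 y) \, a_k(x, y) = h_k + x \, b_k(x) - b_k(y).
\end{equation}
Putting $x = k_0 y$ gives $b_k(y) = h_k + k_0 y \, b_k(k_0 y)$, whence
\[ b_k = h_k \Theta_{k_0}, \qquad \textup{where} \quad \Theta_q(y) := \sum_{n \ge 0} q^{n(n+1)/2} y^n. \]
For an integer $q \ge 1$ the series $\Theta_q$ is not a polynomial, and it is entire over a $p$-adic field if and only if $p$ divides $q$. In the situations of (1) and (3) this forces $h_k = 0$ for all $k$. Then $f_0$ and $b$ vanish, and so does $a$ by \eqref{Eq:Coefficient}.

For (2), choose a zero $k$ of $Q$ such that $p$ divides $q := k_0$, and set
\[ f_0 = 1, \qquad h = z^k, \qquad b = z^k \Theta_q(x), \qquad a = z^k \, \frac{1 + x \Theta_q(x) - \Theta_q(y)}{x - q y}. \]
The numerator vanishes on the line $x = qy$, so $a$ is entire.
\end{proof}

\section{From linear systems to vector bundles} \label{sec:Realization}

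Fix a constrained system as in Definition~\ref{Def:System}. Adding unused variables, we may assume $r \ge 2$.

\subsection{Construction}

The constraints are not linear over the polynomial ring. They will be imposed by line bundles without sections on an elliptic curve.

Let $E$ be the elliptic curve $y^2 = x^3 - 2$ over $\bbQ$, with origin $o$. Its $j$-invariant is $0$, so it has potentially good reduction at every prime. The point $e = (3, 5)$ has infinite order by the Nagell--Lutz theorem, since $2e$ has abscissa $129/100$. Set
\[ P = \cO_E(e - o), \qquad L = \cO_E(2o), \]
and fix bases of the fibers of $P$ and $L$ at $o$. Let $B$ be the blow-up of $E^r$ at the origin and $\pr_i \colon B \to E$ the projections. For $n \in \bbN^r$ and $I \subset \{1, \dots, r\}$ set
\[ P^n = \bigotimes_{i = 1}^r \pr_i^\ast P^{\otimes n_i}, \qquad L_I = \bigotimes_{i \in I} \pr_i^\ast L, \qquad N = L_{\{1, \dots, r\}}^\vee. \]
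Consider the smooth quasi-projective variety
\[ U = \Spec_B \bigoplus_{n \in \bbN^r} P^n, \]
which is the total space of a vector bundle of rank $r$ on $B$. A vector bundle on $B$ and its pull-back to $U$ are denoted by the same letter. Let $D \subset U$ be the preimage of the exceptional divisor of $B$. The chosen bases identify $D$ with $\bbP^{r-1} \times \bbA^r$ and trivialize $L_I$ and $N$ along $D$. The regular functions on $D$ are the polynomials in $x_1, \dots, x_r$, and the analytic ones are the entire series.

Set $V = L_{I_0} \oplus \cdots \oplus L_{I_\nu} \oplus N^{\oplus l}$. Write its local sections as $(f, g)$, where $g$ is the component in $N^{\oplus l}$, and define
\[ G = \Ker \big( V \too \cO_D^{\oplus l}, \quad (f, g) \longmapsto M f_{\rvert D} + g_{\rvert D} \big). \]
Since $N \to \cO_D$ is surjective, there is an exact sequence
\begin{equation} \label{Eq:Extension}
0 \too N(-D)^{\oplus l} \too G \too L_{I_0} \oplus \cdots \oplus L_{I_\nu} \too 0.
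\end{equation}
In particular $G$ is a vector bundle.

\subsection{Statement}

\begin{theorem} \label{Thm:Realization}
For every field $K$ of characteristic $0$, the map $(f, g) \mapsto f_{\rvert D}$ induces an exact sequence
\[ 0 \too \Gamma(U_K, V(-D)) \too \Gamma(U_K, G) \too \Sol(K) \too 0. \]
If $K$ is $p$-adic, it also induces an exact sequence of Fr\'echet spaces
\[ 0 \too \Gamma(U_K^\an, V(-D)) \too \Gamma(U_K^\an, G) \too \Sol^\an(K) \too 0, \]
and $\Gamma(U_K, G)$ is dense in $\Gamma(U_K^\an, G)$ if and only if $\Sol(K)$ is dense in $\Sol^\an(K)$.
\end{theorem}

Together with Lemma~\ref{Lemma:Elimination}, this gives Theorem~\ref{Thm:RealizationIntro}.

\subsection{Proof}

Let $K$ be a $p$-adic field and $V'$ a vector bundle on $B$. Choose continuous metrics on $V'$ and on the line bundles $\pr_i^\ast P$ over the compact space $B_K^\an$. They define a sup norm on each of the spaces $\Gamma(B_K, V' \otimes P^n)$.

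\begin{lemma} \label{Lemma:Taylor}
The elements of $\Gamma(U_K^\an, V')$ are the series $\sum_{n \in \bbN^r} s_n$ such that $s_n$ lies in $\Gamma(B_K, V' \otimes P^n)$ and $\| s_n \| \rho^{|n|} \to 0$ for every $\rho > 0$. In particular, $\Gamma(U_K, V')$ is dense in $\Gamma(U_K^\an, V')$.
\end{lemma}

\begin{proof}
Cover $B_K^\an$ by finitely many affinoid domains on which the bundles are trivial, and expand a section in Taylor series along the fibers of $U \to B$. The coefficients of index $n$ glue to a section $s_n$ of $V' \otimes P^n$ on $B_K^\an$, which is algebraic by GAGA. The condition on the norms expresses convergence on all the relative polydiscs. These exhaust $U_K^\an$, and the partial sums are algebraic.
\end{proof}

\begin{lemma} \label{Lemma:Restriction}
Let $I \subset \{1, \dots, r\}$ and let $K$ be a field of characteristic $0$.
\begin{enumerate}
\item We have $\cO(U_K) = K$ and $\Gamma(U_K, N) = 0$. Restriction to $D$ maps $\Gamma(U_K, L_I)$ onto the space of polynomials in the variables $x_i$, $i \in I$.
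\item If $K$ is $p$-adic, the same holds on $U_K^\an$, with entire series in place of polynomials.
\end{enumerate}
\end{lemma}

\begin{proof}
The line bundles $L_I \otimes P^n$ and $N \otimes P^n$ come from $E^r$, so their sections are computed by the K\"unneth formula. On $E$, the bundle $P^{\otimes j}$ has no nonzero section for $j \ge 1$, and $L^\vee \otimes P^{\otimes j}$ has none for $j \ge 0$. Hence $\Gamma(B_K, N \otimes P^n)$ always vanishes, and $\Gamma(B_K, L_I \otimes P^n)$ vanishes unless $n$ is supported on $I$. In view of Lemma~\ref{Lemma:Taylor}, only the surjectivity remains to be proved.

The bundle $L \otimes P^{\otimes j}(-o)$ has degree $1$, so its first cohomology vanishes. Therefore $L \otimes P^{\otimes j}$ has a section $\sigma_j$ with $\sigma_j(o) = 1$. For $n$ supported on $I$, the section
\[ s_n = \prod_{i \in I} \pr_i^\ast \sigma_{n_i} \in \Gamma(B_K, L_I \otimes P^n) \subset \Gamma(U_K, L_I) \]
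restricts to the monomial $x^n$ on $D$. This proves (1).

In (2), surjectivity can be checked after a finite extension of $K$. We may thus assume that $E_K$ extends to an elliptic curve over the ring of integers of $K$. The sections $e$ and $o$ extend, hence so do $P$ and $L$, and we use the metrics defined by these models. The above vanishing holds on the model, so every integral element of the fiber of $L \otimes P^{\otimes j}$ at $o$ is the value of a section of norm $\le 1$. We can therefore choose $\sigma_j$ with $\| \sigma_j \| \le C^{j + 1}$, where $C \ge 1$ bounds the norms of the chosen bases. Then $\| s_n \| \le C^{|n| + r}$. If $\sum a_n x^n$ is an entire series in the variables $x_i$, $i \in I$, then $\sum a_n s_n$ is an analytic section lifting it, by Lemma~\ref{Lemma:Taylor}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Realization}]
By Lemma~\ref{Lemma:Restriction}, a global section $(f, g)$ of $V$, algebraic or analytic, has $g = 0$. It is thus a section of $G$ if and only if $M f_{\rvert D} = 0$, and a section of $V(-D)$ if and only if $f_{\rvert D} = 0$. By the same lemma, the vectors $f_{\rvert D}$ are exactly those satisfying the constraints. This gives the two exact sequences.

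A continuous surjection maps dense subsets to dense subsets, whence one implication in the last statement. Conversely, suppose $\Sol(K)$ dense in $\Sol^\an(K)$. The bundle $V(-D)$ comes from $B$, so the closure of $\Gamma(U_K, G)$ contains $\Gamma(U_K^\an, V(-D))$ by Lemma~\ref{Lemma:Taylor}. It therefore contains the preimage of $\Sol(K)$, which is dense by the open mapping theorem.
\end{proof}

\section{Failure of density} \label{sec:Density}

From now on, until the end of Section~\ref{sec:Families}, fix a recursively enumerable set of primes~$\Sigma$. Let $B$, $U$ and $G$ be attached to the system given by Proposition~\ref{Prop:System}.

\subsection{Statements}

Since $I_0 = \emptyset$, we have $L_{I_0} = \cO_U$. By \eqref{Eq:Extension} the component $f_0$ defines an exact sequence of vector bundles
\[ 0 \too F \too G \too \cO_U \too 0. \]
Let $\xi \in \rH^1(U, F)$ be its class.

\begin{proposition} \label{Prop:Class}
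The class $\xi$ is nonzero. For a $p$-adic field $K$, its image in $\rH^1(U_K^\an, F)$ vanishes if and only if $p \in \Sigma$.
\end{proposition}

To pass from vector bundles to functions, fix an ample line bundle $H$ on $B$. For a vector bundle $F'$ on $U$ consider
\[ \pi \colon W(F') := \Spec_U \bigoplus_{i \in \bbN, \, j \in \bbZ} \Sym^i F' \otimes H^{\otimes j} \too U. \]

\begin{lemma} \label{Lemma:TotalSpace}
The variety $W(F')$ is smooth, geometrically integral and quasi-affine, and the units on $W(F')_\bbC$ are constant. The inclusion $F' \to \pi_\ast \cO$ of the summand of index $(1, 0)$ has a retraction. Over every $p$-adic field, this extends to a retraction of $F' \to \pi^\an_\ast \cO$ which is continuous on global sections.
\end{lemma}

\subsection{Proofs}

\begin{proof}[Proof of Proposition~\ref{Prop:Class}]
In both categories, the class vanishes if and only if $G$ has a global section with $f_0 = 1$. Global functions on $U$ and on $U_K^\an$ are constant by Lemma~\ref{Lemma:Restriction}. Hence, by Theorem~\ref{Thm:Realization}, such a section exists if and only if the system has a solution with $f_0 = 1$. We conclude by Proposition~\ref{Prop:System}.
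\end{proof}

\begin{proof}[Proof of Lemma~\ref{Lemma:TotalSpace}]
The $\Gm$-torsor $B^\times = \Spec_B \bigoplus_{j \in \bbZ} H^{\otimes j}$ is quasi-affine because $H$ is ample. The ring $\cO(B^\times_\bbC)$ is an $\bbN$-graded domain whose part of degree $0$ is~$\bbC$, so its units are constant. The first statement follows, as $W(F')$ is obtained from $B^\times$ by taking twice the total space of a vector bundle. The retractions send a function to its coefficient of index $(1, 0)$ in the Laurent expansion along the fibers of $\pi$. Continuity follows from Cauchy's inequalities.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:DensityIntro}]
We have $\Sol(K) = 0$, and this subspace is dense in $\Sol^\an(K)$ exactly when $p \notin \Sigma$. Statement (1) thus follows from Theorem~\ref{Thm:Realization}. For (2), take $W = W(G)$. Lemma~\ref{Lemma:TotalSpace} provides a continuous surjection $\cO(W_K^\an) \to \Gamma(U_K^\an, G)$ mapping $\cO(W_K)$ into $\Gamma(U_K, G)$. Hence (1) implies (2).
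\end{proof}

\section{Affine structures on a Stein space} \label{sec:Families}

\subsection{Statement}

Fix an integer $m \ge 1$. The varieties in Theorem~\ref{Thm:FamilyIntro} will be $\Ga$-torsors. We first transport the class $\xi$ to a base which is covered by two affine open subsets, and which is rigid enough to be recovered from the total space of a torsor.

\begin{proposition} \label{Prop:Base}
There are an integral affine variety $T$ over $\bbQ$ and functions $s, t, w_1, \dots, w_m$ on $T$ such that the union $S = T_s \cup T_t$ of the principal open subsets defined by $s$ and $t$ is smooth and geometrically integral, and:
\begin{enumerate}
\item the classes $\xi_i \in \rH^1(S, \cO_S)$ of the \v{C}ech cocycles $w_i / st$ are linearly independent;
\item for a $p$-adic field $K$ and for each $i$, the image of $\xi_i$ in $\rH^1(S_K^\an, \cO)$ vanishes if and only if $p \in \Sigma$;
\item the units on $S_\bbC$ are constant and the group $\Aut(S_\bbC)$ is finite;
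\item there is a generically finite morphism $\alpha$ from $S$ to a power of $E$.
\end{enumerate}
\end{proposition}

We shall use three known results.

\begin{itemize}
\item On a normal analytic space over a $p$-adic field, an analytic function defined outside a closed analytic subset of codimension $\ge 2$ extends uniquely \cite{Lutkebohmert}.
\item Over such a field, every analytic morphism from the affine line to an elliptic curve is constant \cite[\S 4.5]{Berkovich}, \cite{Cherry}.
\item A smooth projective complex variety of general type has finitely many birational automorphisms \cite{Matsumura}.
\end{itemize}

\subsection{Proof of Proposition~\ref{Prop:Base}}

\emph{Step 1: a finite cover.} Set $W = W(F^{\oplus m})$ and $n = \dim W \ge 2$. Let $Y$ be a smooth projective compactification of $W$. Choose a very ample line bundle $\Lambda$ on $Y \times E^n$ such that $\omega_{Y \times E^n} \otimes \Lambda^{\otimes n}$ is ample. Let $Y'$ be the intersection of $n$ general members of $|\Lambda|$ defined over $\bbQ$, and $q \colon Y' \to Y$ the projection. By Bertini's theorems:
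\begin{itemize}
\item $Y'$ is smooth and geometrically integral of dimension $n$;
\item $q^{-1}(\Delta)$ is irreducible for each of the finitely many prime divisors $\Delta$ of $Y_\bbC$ disjoint from $W_\bbC$.
\end{itemize}
For the second point, note that $q^{-1}(\Delta)$ is a general linear section of dimension $n - 1 \ge 1$ of the irreducible variety $\Delta \times E^n$. By adjunction, $Y'$ is of general type.

The fibers of both projections of $Y \times E^n$ are projective of dimension $n$, so they meet $Y'$. Thus $q$ and the projection $\alpha \colon Y' \to E^n$ are surjective, hence generically finite. As $Y'$ is irreducible, the closed subset $Z \subset Y$ over which the fibers of $q$ have positive dimension has codimension $\ge 2$. Over $Y \smallsetminus Z$ the morphism $q$ is finite, and it is flat because $Y$ and $Y'$ are smooth.

\medskip

\emph{Step 2: two charts.} The variety $W' = q^{-1}(W \smallsetminus Z)$ is quasi-affine, being finite over a quasi-affine variety. Embed it as a dense open subset of an integral affine variety $T$, and let $J$ be the ideal of $T \smallsetminus W'$. Pick a nonzero $s \in J$. By prime avoidance there is a nonzero $t \in J$ that vanishes identically on no component of $W' \cap \{ s = 0 \}$. Then $S = T_s \cup T_t$ is an open subset of $W'$ whose complement has codimension $\ge 2$. Statement (4) holds, and $\Aut(S_\bbC)$ is finite because $S$ is open in~$Y'$.

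\medskip

\emph{Step 3: the classes.} The morphism $S \to W$ is the composite
\[ S \too W' \too W \smallsetminus Z \too W. \]
The outer arrows are open immersions into smooth varieties, with complements of codimension $\ge 2$. Regular and analytic functions extend across these complements. The middle arrow is finite and flat, so its trace divided by its degree is a retraction on functions, in both categories.

Let $\pi \colon S \to U$ be the projection. Together with Lemma~\ref{Lemma:TotalSpace}, the above shows that $F^{\oplus m} \to \pi_\ast \cO_S$ has a retraction, and that so does its analytic counterpart. Therefore the composite map
\[ \rH^1(U, F)^{\oplus m} \too \rH^1(U, \pi_\ast \cO_S) \too \rH^1(S, \cO_S) \]
is injective, the second arrow being injective by the Leray spectral sequence. For the same reasons $\rH^1(U_K^\an, F)^{\oplus m} \to \rH^1(S_K^\an, \cO)$ is injective. Let $\xi_i$ be the image of $\xi$ placed in the $i$-th summand. By Proposition~\ref{Prop:Class} these classes are linearly independent and satisfy (2).

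The cover of $S$ by $T_s$ and $T_t$ is affine, so each $\xi_i$ is the class of a cocycle $w_i / (st)^j$ with $w_i \in \cO(T)$ and a common $j \ge 1$. We replace $s$ and $t$ by their $j$-th powers.

\medskip

\emph{Step 4: the units.} We work over $\bbC$. A unit $g$ on $S$ extends to a unit on $W'$. Its norm is a unit on $W \smallsetminus Z$, hence on $W$, hence a constant by Lemma~\ref{Lemma:TotalSpace}. Thus $q_\ast \dv(g) = 0$ on $Y \smallsetminus Z$. On $q^{-1}(Y \smallsetminus Z)$, the divisor of $g$ is supported over the divisors $\Delta$ of Step 1, and only one prime divisor lies over each of them. It follows that $g$ has neither zeros nor poles there. The coefficients of its characteristic polynomial are then regular on $Y \smallsetminus Z$, hence constant. So $g$ is constant. \qed

\subsection{Proof of Theorem~\ref{Thm:FamilyIntro}}

Let $c = (c_1, \dots, c_m)$ be coordinates on $\bbA^m$ and set $w_c = \sum c_i w_i$. Let $X \subset T \times \bbA^2 \times \bbA^m$ be the affine variety with equation
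\begin{equation} \label{Eq:Family}
s^2 v - t^2 u = 1 + s t \, w_c,
\end{equation}
where $u, v$ are the coordinates on $\bbA^2$. The functions $s$ and $t$ have no common zero on~$X$, so the first projection is a morphism $\pi \colon X \to S$. Let $\lambda \in \Ga$ act on $X$ by $(u, v) \mapsto (u + \lambda s^2, v + \lambda t^2)$. This makes $X$ a $\Ga$-torsor over $S \times \bbA^m$. It is trivialized by the coordinate $u / s^2$ over $T_s$ and by $v / t^2$ over $T_t$, and
\begin{equation} \label{Eq:Cocycle}
\frac{v}{t^2} - \frac{u}{s^2} = \frac{1}{s^2 t^2} + \frac{w_c}{st}.
\end{equation}
In particular $X \to \bbA^m$ is smooth with geometrically integral fibers. The class of the torsor $X_c \to S$ is
\[ \eta_c = \eta_0 + c_1 \xi_1 + \cdots + c_m \xi_m, \]
where $\eta_0$ is the class of $1 / s^2 t^2$.

\medskip

\emph{Proof of \textup{(1)}.} We work over $\bbC$.

\begin{claim} \label{Claim:Descent}
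If $X_c$ is isomorphic to $X_{c'}$, then $\sigma^\ast \eta_{c'} \in \bbC^\times \eta_c$ for some $\sigma \in \Aut(S)$.
\end{claim}

\begin{proof}[Proof of the claim]
Let $S^\circ \subset S$ be the dense open subset of points that are isolated in their fiber under $\alpha$. The image of a morphism $\bbA^1 \to S$ is connected and lies in a fiber of $\alpha$, so it is a point as soon as it meets $S^\circ$.

Let $\phi \colon X_c \to X_{c'}$ be an isomorphism. By the above, $\pi \circ \phi$ is constant on the general $\Ga$-orbit. It is therefore $\Ga$-invariant, and equals $\sigma \circ \pi$ for an endomorphism $\sigma$ of $S$. Arguing in the same way with $\phi^{-1}$, we see that $\sigma$ is an automorphism. Thus $X_c$ and $\sigma^\ast X_{c'}$ are isomorphic as $S$-schemes. Since $S$ is reduced, such an isomorphism is affine-linear in the trivializations of the torsors. Its linear part is a unit on $S$, hence a constant. The classes of the two torsors differ by this constant.
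\end{proof}

\begin{claim} \label{Claim:Proportional}
If $\eta_{c'} = \mu \, \eta_{c''}$ with $\mu \in \bbC$, then $c' = c''$.
\end{claim}

\begin{proof}[Proof of the claim]
Multiplication by $st$ annihilates each $\xi_i$. It does not annihilate $\eta_0$, because $w_1 st \, \eta_0 = \xi_1 \neq 0$. Multiplying the given relation by $st$ thus yields $\mu = 1$. We conclude by the linear independence of the $\xi_i$.
\end{proof}

Fix $c$. By Claim~\ref{Claim:Proportional}, the automorphism $\sigma$ in Claim~\ref{Claim:Descent} determines $c'$. As $\Aut(S)$ is finite, statement (1) follows.

\medskip

\emph{Proof of \textup{(2)}.} Let $K$ be a $p$-adic field; all the spaces below are $K$-analytic. Suppose first $p \in \Sigma$. The first \v{C}ech cohomology of any cover injects into $\rH^1$, so we can write $w_i / st = \beta_i - \gamma_i$ with $\beta_i$ analytic on $T_t^\an$ and $\gamma_i$ analytic on $T_s^\an$. By \eqref{Eq:Cocycle}, the new coordinates
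\[ \frac{v}{t^2} - \sum_i c_i \beta_i \qquad \textup{and} \qquad \frac{u}{s^2} - \sum_i c_i \gamma_i \]
differ by $1 / s^2 t^2$. They identify $X^\an$ with $X_0^\an \times \bbA^{m, \an}$.

Conversely, let $\Psi \colon X_0^\an \times \bbA^{m, \an} \to X^\an$ be an isomorphism over $\bbA^{m, \an}$. We may assume that it is the identity over $c = 0$.

\begin{claim}
The map $\Psi$ is an isomorphism of $\Ga$-torsors over $S^\an \times \bbA^{m, \an}$.
\end{claim}

\begin{proof}[Proof of the claim]
To check this we may assume $K$ algebraically closed. Let $x$ be a $K$-point of $X_0$ lying over $S^\circ$. The analytic map $c \mapsto \alpha(\pi(\Psi(x, c)))$ is constant, since it is constant on each line. As $\pi(x)$ is isolated in its fiber under $\alpha$, we have $\pi(\Psi(x, c)) = \pi(x)$ for all $c$. Such points $(x, c)$ are dense, and the spaces are reduced and separated. Hence $\Psi$ commutes with the projections to $S^\an$.

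Over each of the two charts, $\Psi$ is now given by an analytic function $\psi(y, c, \tau)$, where $y$ is a point of the chart and $\tau$ is the trivializing coordinate. The derivative $\partial \psi / \partial \tau$ vanishes nowhere. For fixed $y$ it is an invertible entire function of $(c, \tau)$, hence a constant because $K$ is non-Archimedean. It equals $1$ at $c = 0$, so it equals $1$ everywhere. Thus $\psi - \tau$ is independent of $\tau$, which means that $\Psi$ is equivariant.
\end{proof}

Restricting $\Psi$ to $c = (1, 0, \dots, 0)$, we find that $\eta_0$ and $\eta_0 + \xi_1$ have the same image in $\rH^1(S_K^\an, \cO)$. Therefore $p \in \Sigma$ by Proposition~\ref{Prop:Base}.

\medskip

\emph{Proof of \textup{(3)}.} Write $\exp(st \, w_c) = 1 + st \, w_c + s^2 t^2 g$, where $g$ is an entire series in $st$ and $w_c$ with rational coefficients. The map
\[ (u, v) \longmapsto \big( \exp(st \, w_c) \, u, \ \exp(st \, w_c) \, v - t^2 g \big) \]
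transforms the equation $s^2 v - t^2 u = 1$ into \eqref{Eq:Family}. It defines a biholomorphism $X_0(\bbC) \times \bbC^m \to X(\bbC)$ over $\bbC^m$ which commutes with complex conjugation. \qed

\section{Trivially valued fields of definition} \label{sec:Trivial}

Let $K$ be a complete non-trivially valued non-Archimedean field, of any characteristic, and $k \subset K$ a subfield on which the absolute value is trivial.

\subsection{Statement}

\begin{theorem} \label{Thm:Trivial}
Let $F$ be a coherent sheaf on a variety $X$ over $k$. Then:
\begin{enumerate}
\item $\Gamma(X_K, F)$ is dense in $\Gamma(X_K^\an, F)$;
\item the map $\rH^i(X, F) \to \rH^i(X_K^\an, F)$ is injective for all $i$.
\end{enumerate}
\end{theorem}

This implies Theorem~\ref{Thm:TrivialIntro}. Indeed, affine varieties are Stein. Conversely, coherent sheaves on a Stein space have no higher cohomology \cite{Kiehl}. If $X_K^\an$ is Stein, then (2) gives $\rH^1(X, F) = 0$ for every coherent sheaf $F$, and $X$ is affine by Serre's criterion.

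\subsection{Proof}

As in Berkovich's GAGA theorem over a trivially valued field \cite[\S 3.5]{Berkovich}, the starting point is that a series over $k$ converging on a polydisc of radius $\ge 1$ is a polynomial. To pass from $k$ to $K$ we use orthogonal expansions. Recall that nonzero elements $e_0, e_1, \dots$ of $K$ are \emph{orthogonal} if $| \sum a_n e_n | = \max |a_n e_n|$ for all finite sums with $a_n \in k$.

\begin{lemma} \label{Lemma:Orthogonal}
Let $C$ be a Banach space over $k$.
\begin{enumerate}
\item For an orthogonal sequence $(e_n)$ and elements $v_n \in C$ with $\| v_n \| |e_n| \to 0$, we have $\| \sum v_n \otimes e_n \| = \max \| v_n \| |e_n|$ in $C \hotimes_k K$.
\item Every element of $C \hotimes_k K$ is of this form, for some finite or infinite orthogonal sequence with $e_0 = 1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The balls of $K$ centered at $0$ are $k$-subspaces. Hence the absolute value takes finitely many values on a finite-dimensional $k$-subspace of $K$, and every coset of such a subspace has an element of least absolute value. Choosing such elements one after the other, we can extend any finite orthogonal family to an orthogonal basis of any subspace of at most countable dimension containing it.

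(1) It suffices to treat finite sums, and the inequality $\le$ is clear. Let $\sum v'_j \otimes a_j$ be another expression of the same tensor. Extend the $e_n$ to an orthogonal basis of a subspace containing the $a_j$, and write $a_j = \sum a_{jn} e_n$. Then $v_n = \sum_j a_{jn} v'_j$ and $|a_{jn} e_n| \le |a_j|$. This gives $\| v_n \| |e_n| \le \max \| v'_j \| |a_j|$, as required.

(2) The given element is the limit of a sequence of finite tensors. These involve countably many elements of $K$. Take an orthogonal basis, starting with $1$, of the span of these elements and of $1$. By (1), the series of the required form make up a complete subspace, which thus contains the limit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Trivial}]
Cover $X$ by finitely many affine open subsets $X_j$ and choose generators of each $k$-algebra $\cO(X_j)$. Let $(C^\bullet, d)$ be the \v{C}ech complex of $F$ for this cover. For $\rho \ge 1$, let $V_j$ be the affinoid domain of the $k$-analytic space $X_j^\an$ on which the chosen generators have absolute value $\le \rho$. Its affinoid algebra is $\cO(X_j)$ itself. Since $X$ is separated, the algebra of an intersection of some of the $X_j$ is generated by their algebras. Hence the same description applies to the intersections of the $V_j$.

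It follows that $C^\bullet$, suitably normed, is the \v{C}ech complex of $F$ for the affinoid domains $V_j$. Let $\Omega_\rho \subset X_K^\an$ be the union of their scalar extensions to $K$. By Tate's acyclicity theorem, $C^\bullet \hotimes_k K$ computes the cohomology of $F$ on $\Omega_\rho$.

(1) Let $f$ be a section of $F$ on $\Omega_\rho$, seen as a cocycle in $C^0 \hotimes_k K$. Write $f = \sum v_n \otimes e_n$ as in Lemma~\ref{Lemma:Orthogonal}. From $\sum d v_n \otimes e_n = 0$ we get $d v_n = 0$, that is, $v_n \in \Gamma(X, F)$ for all $n$. Thus $f$ is a limit on $\Omega_\rho$ of elements of $\Gamma(X_K, F)$. This proves (1), because every compact subset of $X_K^\an$ lies in some $\Omega_\rho$.

(2) Let $v \in C^i$ be a cocycle whose class vanishes on $X_K^\an$, hence on $\Omega_1$. Then $v \otimes 1 = \sum d v_n \otimes e_n$ for some $v_n \in C^{i - 1}$ and some orthogonal sequence with $e_0 = 1$. By Lemma~\ref{Lemma:Orthogonal} (1) we have $v = d v_0$.
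\end{proof}

\end{document}
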